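\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $H^\infty$-calculus of the Hodge--Dirac operator]
{An elementary approach to the $H^\infty$-calculus of the Hodge--Dirac
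operator associated with Witten Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van Neerven and Versendaal that, under
non-negative Bakry--Emery Ricci curvature on forms, the weighted Hodge--Dirac
operator is $R$-bisectorial and has a bounded $H^\infty$-calculus in $L^p$,
$1<p<\infty$. Both assertions are derived from the convexity of one explicit
smooth function. No square function estimates or known bounds for Riesz
transforms are used.
\end{abstract}

\maketitle

\section{Introduction}

The Witten Laplacian \cite{Witten} is the Hodge Laplacian of a manifold whose
volume measure has been given a density. Let $M$ be a complete Riemannian
manifold of dimension $n$, let $\rho\in C^\infty(M)$ be strictly positive, and
put $m=\rho\,\mathrm{vol}$. If $\delta$ denotes the formal adjoint of the
exterior derivative $\dd$ with respect to $m$, the \emph{Hodge--Dirac operator}
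and the \emph{Witten Laplacian} are
\[
D=\dd+\delta,\qquad L=D^2=\dd\delta+\delta\dd .
\]
The Gaussian measure on $\mathbb{R}^n$ leads to the Ornstein--Uhlenbeck
operator. Bakry \cite{Bakry} obtained $L^p$-bounds for the Riesz transforms of
$L$ under curvature conditions. Van Neerven and Versendaal \cite{NV} extended
the bound for the Riesz transform $\sgn(D)$ to the entire holomorphic calculus
of $D$. Our purpose is to give an elementary proof of their result
\cite[Theorem 1.1]{NV}.

\begin{theorem}\label{thm:main}
Suppose that the Bakry--Emery Ricci curvature on $k$-forms is non-negative for
$k=1,\dots,n$, and let $1<p<\infty$. Then the closure $D_p$ of
$D|_{\Cc(\Lambda TM)}$ in $L^p(\Lambda TM,m)$ is $R$-bisectorial of angle
$\frac14\pi$ and has a bounded $H^\infty(\Sigma_\theta^\pm)$-calculus for every
$\theta\in(\frac14\pi,\frac12\pi)$.
\end{theorem}

The proof in \cite{NV} has three parts. The calculus of $L$ is obtained from
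Yoshida's square function estimates on forms \cite{Yoshida} and the
Kalton--Weis theory (see \cite{KalWeis,HNVW2}). Next, $R$-bisectoriality of $D$
is deduced from Bakry's theorem, after several $L^p$-domains have been
identified. Finally, an abstract theorem transfers the calculus from $D^2$ to
$D$. Arhancet has put this scheme in abstract form and applied it to compact
manifolds \cite{Arh1,Arh2}. Riesz transform estimates can by now also be proved
with Bellman functions \cite{CD-Bakry,MS}, with martingales \cite{BO,BBC}, and
with obstacle problems \cite{OSS,CJLL,Ouhabaz}. Such an estimate supplies one
input of the scheme and leaves the other steps in place.

We bypass the scheme and estimate the spectral multipliers $f(D)$ directly. For
$1<q<2$ and a suitable constant $K$, the function
\[
B(x,y)=(K+|x|^2)(1+|y|^2)^{q/2}-K
\]
is strictly convex on the region $|x|\le1$. Following it along the heat
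semigroup controls the even functions of $D$, and following it along the Poisson
semigroup controls $\sgn(D)$. The restriction $|x|\le 1$ does no harm, since a
weak type $(q,q)$ estimate only has to be tested against forms bounded by $1$.
The argument applies unchanged to $N$-tuples of forms, which gives
$R$-boundedness. Beyond the standard $L^2$-theory of $D$ and the Weitzenb\"ock
formula, we use only the Marcinkiewicz interpolation theorem and the
Kahane--Khintchine inequality.

Differentiating a convex function along a semigroup to get a bilinear estimate
is the Bellman function method. The closest precedents are due to Carbonaro and
Dragi\v cevi\'c, who use the Poisson semigroup for Bakry's theorem
\cite{CD-Bakry} and the heat semigroup for functional calculus
\cite{CD-Functional}; see \cite{MS} for forms of higher degree. These papers
work with the Nazarov--Treil function \cite{NT}, which is defined piecewise, has
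to be mollified, and is evaluated on $L^p\times L^{p'}$. Our simplification is
to replace it by $B$. This function is smooth, its convexity takes three lines
to check, and the whole computation stays within $L^2\cap L^\infty$. The product
shape of $B$ is in the spirit of Uchiyama's lemma on Carleson measures. Testing
against bounded functions is a familiar way to reach weak type bounds
(cf.\ \cite{BO}), and smooth convex functionals of the Poisson semigroup appear,
in one variable, in \cite{LLL}. Multipliers of Laplace transform type go back to
Stein \cite{Stein}.

Section \ref{sec:calculus} recalls the operator-theoretic definitions. The
bilinear estimates are proved in Section \ref{sec:Witten}, and Theorem
\ref{thm:main} is deduced from them in Section \ref{sec:Dirac}. The symbols
$\lesssim$ and $\eqsim$ denote one-sided and two-sided estimates, with constants
depending only on the parameters shown as subscripts.

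\section{$R$-bisectorial operators and the $H^\infty$-calculus}
\label{sec:calculus}

\subsection{Definitions}
We follow the conventions of \cite{NV}; a general reference is \cite{HNVW2}.
Let $(r_j)$ be independent random signs. A family $\mathscr T$ of operators on a
Banach space is \emph{$R$-bounded} if, for some $C$,
\[
\E\Big\|\sum_{j=1}^Nr_jT_jx_j\Big\|^2\le C^2\,\E\Big\|\sum_{j=1}^Nr_jx_j\Big\|^2
\]
for all $N$, all $T_j\in\mathscr T$ and all vectors $x_j$. For
$\omega_j\in L^p(\Lambda TM,m)$, the Kahane--Khintchine inequality, applied in
$L^p$ and then in each fibre, gives
\begin{equation}\label{eq:KK}
\Big(\E\Big\|\sum_jr_j\omega_j\Big\|_p^2\Big)^{1/2}
\eqsim_p\Big(\int_M\E\Big|\sum_jr_j\omega_j\Big|^p\ud m\Big)^{1/p}
\eqsim_p\Big\|\Big(\sum_j|\omega_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}

Write $\Sigma_\theta^+=\{z\ne0:|\arg z|<\theta\}$ and, for $\theta<\frac12\pi$,
$\Sigma_\theta^\pm=\Sigma_\theta^+\cup(-\Sigma_\theta^+)$. A closed densely
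defined operator $S$ is \emph{$R$-bisectorial of angle $\sigma$} if its spectrum
lies in $\overline{\Sigma_\sigma^\pm}$ and
$\{z(z-S)^{-1}:z\notin\overline{\Sigma_\vartheta^\pm}\}$ is $R$-bounded for each
$\vartheta\in(\sigma,\frac12\pi)$. For $\sigma<\nu<\theta<\frac12\pi$ and
$\psi\in H^\infty(\Sigma_\theta^\pm)$ with
$\sup_{|\alpha|<\theta}\int_{\mathbb R}|\psi(e^{i\alpha}t)|\ud t/|t|<\infty$, one
sets
\begin{equation}\label{eq:Dunford}
\psi(S)=\frac1{2\pi i}\int_{\partial\Sigma_\nu^\pm}\psi(z)(z-S)^{-1}\ud z .
\end{equation}
The \emph{$H^\infty(\Sigma_\theta^\pm)$-calculus} of $S$ is \emph{bounded} if
$\|\psi(S)\|\le C\|\psi\|_\infty$ for all such $\psi$. Functions on sectors and
bisectors are always given the value $0$ at the origin.

\subsection{Multipliers of Laplace transform type}
The following representation is classical (cf.\ \cite{CDMY}).

\begin{lemma}\label{lem:Laplace}
Let $\frac12\pi<\sigma<\pi$ and $g\in H^\infty(\Sigma_\sigma^+)$. There is a
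continuous function $a$ on $(0,\infty)$ with
$\|a\|_\infty\le C_\sigma\|g\|_\infty$ such that
\[
g(\lambda)=\int_0^\infty a(t)\lambda e^{-t\lambda}\ud t,\qquad\lambda\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $\nu\in(\frac12\pi,\sigma)$. Let $\mathcal C_r$ be the boundary of
$\{z\in\Sigma_\nu^+:|z|>r\}$, traversed from $\infty e^{-i\nu}$ to
$\infty e^{i\nu}$, and put
\[
a(t)=\frac1{2\pi i}\int_{\mathcal C_r}e^{tz}g(z)\,\frac{\dd z}{z}.
\]
By Cauchy's theorem this does not depend on $r>0$, and the choice $r=1/t$ gives
the bound on $a$. For $\lambda>0$ choose $r<\lambda$. Then Fubini's theorem and
Cauchy's formula give
\[
\int_0^\infty a(t)e^{-t\lambda}\ud t
=\frac1{2\pi i}\int_{\mathcal C_r}\frac{g(z)}{z(\lambda-z)}\ud z
=\frac{g(\lambda)}\lambda .\qedhere
\]
\end{proof}

\section{The Witten Laplacian}\label{sec:Witten}

Forms have complex coefficients. Fix $N\ge1$ and let $E$ be the orthogonal sum
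of $N$ copies of $\Lambda TM$. All operators act componentwise on sections of
$E$, and \emph{no constant below depends on $N$}. We write $x\cdot y$ for the
real part of the inner product in a fibre, $\inp uv=\int_Mu\cdot v\ud m$, and
$L^p=L^p(E,m)$.

We need the following standard facts. By completeness there are
$\chi_j\in\Cc(M)$ with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and
$\|\nabla\chi_j\|_\infty\to0$. The operator $D$ is elliptic. In a local
orthonormal frame we have $\dd=\sum_ie^i\wedge\nabla_i$, and
\begin{equation}\label{eq:pointwise}
|\dd u|\le\sqrt n\,|\nabla u|,\qquad
|D(\chi_ju)-\chi_jDu|\le|\nabla\chi_j|\,|u| .
\end{equation}
Both $D$ and $L$ are essentially self-adjoint on $\Cc(E)$ in $L^2$
\cite{Chernoff}. We use the same letters for their closures in $L^2$, and put
$A=L^{1/2}=|D|$. Since $L$ preserves the degree of forms, so does every function
of $L$.

\subsection{The curvature hypothesis}
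The weighted Weitzenb\"ock formula reads
\[
L=\nabla^*\nabla+V ,
\]
where $\nabla^*$ is the formal adjoint of $\nabla$ with respect to $m$ and $V$
is a smooth field of symmetric, degree-preserving endomorphisms which vanishes
on functions. For a real $k$-form $\omega$ we have
\[
V\omega\cdot\omega=\omega\cdot L\omega-|\nabla\omega|^2-\tfrac12L|\omega|^2 .
\]
This is the quadratic form $Q_k$ called the \emph{Bakry--Emery Ricci curvature
on $k$-forms} in \cite{NV}. The assumption of Theorem \ref{thm:main}, in force
from now on, is therefore the following.

\begin{hypothesis}[Non-negative curvature]\label{hyp}
$V\ge0$ at every point of $M$.
\end{hypothesis}

Thus $\Gamma(u,v)=\nabla u\cdot\nabla v+Vu\cdot v$ is pointwise positive
semi-definite, and $\Gamma(u):=\Gamma(u,u)\ge|\nabla u|^2$. The identity
\begin{equation}\label{eq:form}
\inp{Du}{Dv}=\int_M\Gamma(u,v)\ud m
\end{equation}
holds on $\Cc(E)$, and by density on $\Dom(D)$. In particular, $|\nabla u|$ is
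square integrable for $u\in\Dom(D)$.

\begin{lemma}\label{lem:parts}
If $u\in\Dom(L)$ and $\phi\in L^2$ are smooth and $\Gamma(\phi,u)\ge0$, then
\[
\int_M\Gamma(\phi,u)\ud m\le\inp\phi{Lu}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\inp{\chi_j\phi}{Lu}=\int_M\chi_j\Gamma(\phi,u)\ud m
+\int_M\phi\cdot\nabla_{\nabla\chi_j}u\ud m .
\]
The last term has modulus at most
$\|\nabla\chi_j\|_\infty\|\phi\|_2\|\nabla u\|_2\to0$. Apply Fatou's lemma.
\end{proof}

\subsection{The heat and Poisson semigroups}
For $u_0\in L^2$ we consider the \emph{heat extension} $u(t)=e^{-tL}u_0$ and the
\emph{Poisson extension} $u(t)=e^{-tA}u_0$. With a dot denoting $\partial_t$,
the first satisfies $\dot u=-Lu$, and the second $\dot u=-Au$ and $\ddot u=Lu$.
By the spectral theorem, both are bounded and continuous from $[0,\infty)$ into
$L^2$, and smooth from $(0,\infty)$ into every $\Dom(L^k)$. By elliptic
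regularity they are smooth on $(0,\infty)\times M$. For a compact interval
$I\subset(0,\infty)$,
\[
\sup_{t\in I}|\partial_t^ku|\lesssim_I
\int_I\big(|\partial_t^ku|+|\partial_t^{k+1}u|\big)\ud t ,
\]
and the right-hand side is square integrable on $M$. This justifies all
differentiations under the integral sign below.

The next lemma is a well-known consequence of semigroup domination
\cite{HSU,Bakry}; a direct proof is just as short.

\begin{lemma}[Maximum principle]\label{lem:max}
If $u_0\in L^2$ and $|u_0|\le1$, then both extensions satisfy $|u|\le1$.
\end{lemma}

\begin{proof}
Let $\gamma\ge0$ be a smooth convex function on $[0,\infty)$ which has bounded
derivative and vanishes exactly on $[0,1]$. For the heat extension put
$\phi=\gamma'(|u|^2)u$. Then
\[
\Gamma(\phi,u)=\gamma'(|u|^2)\Gamma(u)
+\tfrac12\gamma''(|u|^2)\big|\nabla|u|^2\big|^2\ge0 ,
\]
so $\frac{\dd}{\dd t}\int_M\gamma(|u|^2)\ud m=-2\inp\phi{Lu}\le0$ by Lemma
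\ref{lem:parts}. The integral is continuous at $t=0$ and vanishes there, so it
vanishes for all $t$. The Poisson case follows because $e^{-tA}$ is the average
of the operators $e^{-sL}$, $s>0$, against the probability density
$(4\pi s^3)^{-1/2}\,te^{-t^2/(4s)}$.
\end{proof}

\subsection{Bilinear estimates}
Fix $1<q<2$ and put $K=17/(q-1)$. For $x,y$ in a Euclidean space let
\[
h=h(y)=(1+|y|^2)^{1/2},\qquad B(x,y)=(K+|x|^2)h^q-K .
\]
We write $B'$ for the gradient of $B$, and $B''[\,\cdot\,]$ for the quadratic
form of its Hessian. Since $h^qh^{q-2}\ge1$,
\begin{equation}\label{eq:AMGM}
h^qr^2+h^{q-2}s^2\ge2rs,\qquad r,s\ge0 .
\end{equation}

\begin{lemma}[Convexity]\label{lem:B}
For $|x|\le1$ and all $y$ we have
\begin{enumerate}
\item[\rm(1)] $0\le B(x,y)\le|x|^2+(K+1)|y|^q$;
\item[\rm(2)] $B'(x,y)=(b_1x,b_2y)$ with scalars $b_1\ge h^q$ and
$b_2\ge h^{q-2}$;
\item[\rm(3)] $B''(x,y)[(\xi,\eta)]\ge h^q|\xi|^2+h^{q-2}|\eta|^2$.
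\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $B=|x|^2+(K+|x|^2)(h^q-1)$ and use $1\le h^q\le1+|y|^q$. In (2),
$b_1=2h^q$ and $b_2=q(K+|x|^2)h^{q-2}$. Finally, since $|y|\le h$, the left-hand
side of (3) equals
\begin{align*}
&2h^q|\xi|^2+4qh^{q-2}(x\cdot\xi)(y\cdot\eta)
+q(K+|x|^2)h^{q-2}\Big(|\eta|^2-(2-q)\frac{(y\cdot\eta)^2}{h^2}\Big)\\
&\qquad\ge2h^q|\xi|^2-8h^{q-1}|\xi||\eta|+17h^{q-2}|\eta|^2 ,
\end{align*}
and $8h^{q-1}|\xi||\eta|\le h^q|\xi|^2+16h^{q-2}|\eta|^2$.
\end{proof}

Call $(u_0,v_0)$ \emph{admissible} if $u_0\in L^2$, $|u_0|\le1$ and
$v_0\in L^1\cap L^\infty$. For such a pair put
\[
J(u_0,v_0)=\|u_0\|_2^2+(K+1)\|v_0\|_q^q .
\]

\begin{proposition}[Bilinear estimates]\label{prop:bilinear}
Let $(u_0,v_0)$ be admissible. The heat extensions $u,v$ satisfy
\begin{equation}\label{eq:heat}
2\int_0^\infty\!\!\int_M\Gamma(u)^{1/2}\Gamma(v)^{1/2}\ud m\ud t\le J(u_0,v_0),
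\end{equation}
and the Poisson extensions $u,v$ satisfy
\begin{equation}\label{eq:Poisson}
2\int_0^\infty\!\!\int_M\big(|\dot u||\nabla v|+|\nabla u||\dot v|\big)
\ud m\;t\ud t\le J(u_0,v_0).
\end{equation}
\end{proposition}

\begin{proof}
In either case let $U=(u,v)$, a section of $E\oplus E$. Everything above applies
to this bundle, as $N$ was arbitrary. By Lemma \ref{lem:max}, $|u|\le1$ and
$|v|\le\|v_0\|_\infty$. On this convex region $B''$ is bounded, and $B$ and $B'$
vanish at the origin, so that $|B'(U)|\le C|U|$ and $B(U)\le C|U|^2$. Hence
\[
\beta(t)=\int_MB(U(t))\ud m
\]
is non-negative, bounded and continuous on $[0,\infty)$, and of class $C^2$ on
$(0,\infty)$. By Lemma \ref{lem:B}(1), $\beta(0)\le J(u_0,v_0)$.

The function $B$ depends only on $|x|$ and $|y|$, and $\nabla$ is compatible
with the metric, so the chain rule $\nabla_i(B'(U))=B''(U)\nabla_iU$ holds. With
$h=h(v)$, Lemma \ref{lem:B} and Hypothesis \ref{hyp} give
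\[
\Gamma(B'(U),U)=\sum_iB''(U)[\nabla_iU]+b_1Vu\cdot u+b_2Vv\cdot v
\ge h^q\Gamma(u)+h^{q-2}\Gamma(v).
\]
Therefore, by Lemma \ref{lem:parts},
\begin{equation}\label{eq:key}
\inp{B'(U)}{LU}\ge\int_M\big(h^q\Gamma(u)+h^{q-2}\Gamma(v)\big)\ud m .
\end{equation}

For the heat extensions the left-hand side of \eqref{eq:key} is $-\beta'(t)$.
Using \eqref{eq:AMGM} and integrating in $t$, we obtain \eqref{eq:heat}.

For the Poisson extensions, Lemma \ref{lem:B}(3), \eqref{eq:key} and
\eqref{eq:AMGM} give
\begin{align*}
\beta''(t)&=\int_MB''(U)[\dot U]\ud m+\inp{B'(U)}{LU}\\
&\ge\int_M\Big(h^q\big(|\dot u|^2+|\nabla u|^2\big)
+h^{q-2}\big(|\dot v|^2+|\nabla v|^2\big)\Big)\ud m\\
&\ge2\int_M\big(|\dot u||\nabla v|+|\nabla u||\dot v|\big)\ud m .
\end{align*}
So $\beta$ is convex. Being bounded, it is non-increasing, and thus
\[
\int_\varepsilon^T(t-\varepsilon)\beta''(t)\ud t
=(T-\varepsilon)\beta'(T)-\beta(T)+\beta(\varepsilon)\le\beta(0).
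\]
Letting $\varepsilon\downarrow0$ and $T\to\infty$ proves \eqref{eq:Poisson}.
\end{proof}

\section{The Hodge--Dirac operator}\label{sec:Dirac}

We first record that admissible pairs suffice for $L^p$-bounds.

\begin{lemma}\label{lem:weak}
Let $T$ be a linear contraction on $L^2$, and suppose that for some $c>0$,
\[
\inp{Tv_0}{u_0}\le c\,J(u_0,v_0)
\]
for all admissible pairs. Then $\|Tv_0\|_p\lesssim_{p,q,c}\|v_0\|_p$ for $q<p<2$
and $v_0\in L^2\cap L^p$.
\end{lemma}

\begin{proof}
Let $v_0\in L^1\cap L^\infty$. The set $F=\{|Tv_0|>2c\}$ has finite measure, so
we may take $u_0=\mathbf 1_F\,Tv_0/|Tv_0|$. This gives
\[
2c\,m(F)\le c\,m(F)+c(K+1)\|v_0\|_q^q ,
\]
that is, $m(F)\le(K+1)\|v_0\|_q^q$. By homogeneity,
\[
m\big(\{|Tv_0|>\lambda\}\big)\le(K+1)(2c/\lambda)^q\|v_0\|_q^q,\qquad\lambda>0 .
\]
Thus $T$ is of weak types $(q,q)$ and $(2,2)$ on $L^1\cap L^\infty$, and the
Marcinkiewicz theorem gives strong type $(p,p)$ on this space. Its proof only
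splits $v_0$ according to the size of $|v_0|$, so it applies to sections, with a
constant independent of $N$. Finally, $L^1\cap L^\infty$ is dense in
$L^2\cap L^p$.
\end{proof}

In the next result $f_j(D)$ is defined by the spectral theorem.

\begin{proposition}[Multiplier estimate]\label{prop:mult}
Let $1<p<\infty$ and $\frac14\pi<\theta<\frac12\pi$. If
$f_1,\dots,f_N\in H^\infty(\Sigma_\theta^\pm)$ satisfy $\|f_j\|_\infty\le1$,
then for all $(\omega_1,\dots,\omega_N)\in L^2\cap L^p$,
\[
\Big\|\Big(\sum_{j=1}^N|f_j(D)\omega_j|^2\Big)^{1/2}\Big\|_p
\lesssim_{p,\theta,n}\Big\|\Big(\sum_{j=1}^N|\omega_j|^2\Big)^{1/2}\Big\|_p .
\]
\end{proposition}

\begin{proof}
The functions $g_j^\pm(z)=\frac12(f_j(\sqrt z)\pm f_j(-\sqrt z))$ lie in the
unit ball of $H^\infty(\Sigma_{2\theta}^+)$, and
\begin{equation}\label{eq:split}
f_j(D)=g_j^+(L)+\sgn(D)g_j^-(L),
\end{equation}
where $\sgn(0)=0$. It therefore suffices to bound on $L^p$ the operator
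$\sgn(D)$ and the operators $G=\diag(g_1(L),\dots,g_N(L))$ with $g_j$ in that
unit ball. All of these are contractions on $L^2$. The first is self-adjoint,
and $G^*$ has the same form as $G$, with $\overline{g_j(\bar z)}$ in place of
$g_j(z)$. By duality we may assume $1<p<2$. Take $q=\frac12(1+p)$ and let
$(u_0,v_0)$ be admissible. We verify the hypothesis of Lemma \ref{lem:weak}.

\smallskip
\emph{Step 1: the operator $G$.} As $2\theta>\frac12\pi$, Lemma
\ref{lem:Laplace} applies to each $g_j$. Put $a=\diag(a_1,\dots,a_N)$, and let
$u,v$ be the heat extensions. By the spectral theorem, \eqref{eq:form} and
\eqref{eq:heat},
\begin{align*}
\inp{Gv_0}{u_0}&=2\int_0^\infty\inp{a(2t)Le^{-2tL}v_0}{u_0}\ud t\\
&=2\int_0^\infty\!\!\int_M\Gamma\big(a(2t)v,u\big)\ud m\ud t
\le C_{2\theta}\,J(u_0,v_0).
\end{align*}

\emph{Step 2: the operator $\sgn(D)$.} Now let $u,v$ be the Poisson extensions.
From $\sgn(\lambda)=4\int_0^\infty\lambda|\lambda|e^{-2t|\lambda|}\,t\ud t$ we
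get
\[
\inp{\sgn(D)v_0}{u_0}=4\int_0^\infty\inp{Dv}{Au}\,t\ud t .
\]
Unlike $\dd$, the operator $\delta$ need not be pointwise controlled by
$\nabla$. We remove it by means of the identity
\begin{equation}\label{eq:swap}
\inp{Dv}{Au}=\inp{\dd v}{Au}+\inp{Av}{\dd u}.
\end{equation}
To check this, assume by bilinearity that $v$ has degree $k$ and $u$ has degree
$l$, and recall that $A$ preserves degrees. If $l>k$, then
$\inp{\delta v}{Au}=\inp{Av}{\dd u}=0$, and \eqref{eq:swap} follows. If
$l\le k$, then $\inp{\dd v}{Au}=\inp{Av}{\delta u}=0$, and \eqref{eq:swap}
follows from $\inp{Dv}{Au}=\inp{Av}{Du}$.

Since $Au=-\dot u$ and $Av=-\dot v$, we conclude from \eqref{eq:swap},
\eqref{eq:pointwise} and \eqref{eq:Poisson} that
\[
\inp{\sgn(D)v_0}{u_0}\le2\sqrt n\,J(u_0,v_0).\qedhere
\]
\end{proof}

It remains to identify the resolvent of $D_p$ with a spectral multiplier. Note
that $D|_{\Cc}$ is closable in $L^p$, since $D$ is formally symmetric.

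\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\frac14\pi<\theta<\vartheta<\frac12\pi$ and
$z\notin\overline{\Sigma_\vartheta^\pm}$. In $L^2$ we have
\[
z(z-D)^{-1}=I+f_z(D),\qquad f_z(\lambda)=\frac\lambda{z-\lambda},
\]
and $|f_z|\le1/\sin(\vartheta-\theta)$ on $\Sigma_\theta^\pm$. By Proposition
\ref{prop:mult} and \eqref{eq:KK}, the operators $(z-D)^{-1}$ extend to bounded
operators $R_z$ on $L^p(\Lambda TM,m)$, and the family
$\{zR_z:z\notin\overline{\Sigma_\vartheta^\pm}\}$ is $R$-bounded.

We claim that $R_z=(z-D_p)^{-1}$. The identity $R_z(z-D_p)=I$ holds on $\Cc$,
hence on $\Dom(D_p)$. Conversely, let $\eta\in\Cc$ and $\omega=R_z\eta$. Then
$\omega\in L^p$, $\omega$ is smooth by ellipticity, and
$D\omega=z\omega-\eta\in L^p$. By \eqref{eq:pointwise}, $\chi_j\omega\to\omega$
and $D(\chi_j\omega)\to D\omega$ in $L^p$. Thus $\omega\in\Dom(D_p)$ and
$(z-D_p)R_z\eta=\eta$. As $D_p$ is closed, this extends to all $\eta\in L^p$.
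The claim follows, and $D_p$ is $R$-bisectorial of angle $\frac14\pi$.

Finally, let $\psi$ be as in \eqref{eq:Dunford}, with $\frac14\pi<\nu<\theta$.
The resolvents of $D_p$ and $D$ agree on $L^2\cap L^p$, and so do their
integrals \eqref{eq:Dunford}. In $L^2$ this integral is the spectral multiplier
$\psi(D)$, by Cauchy's formula. Proposition \ref{prop:mult} with $N=1$ now gives
$\|\psi(D_p)\|\lesssim_{p,\theta,n}\|\psi\|_\infty$.
\end{proof}

\begin{remark}
The statement in \cite{NV} specifies no angle. If a smaller one is wanted, it
can be obtained afterwards by the usual interpolation. Proposition
\ref{prop:mult} bounds the norm of $L^{is}$ on each $L^r$, $1<r<\infty$, by
$Ce^{\sigma|s|}$ for every $\sigma>\frac12\pi$. Interpolation with $L^2$ gives
this bound on $L^p$ for every $\sigma>\frac12\pi|1-\frac2p|$. If an injective
sectorial operator with dense range has a bounded $H^\infty$-calculus and its
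imaginary powers obey such a bound, then its calculus is bounded on every sector
of angle larger than $\sigma$ \cite[Theorem 5.4]{CDMY}. Applied to the part of
$D_p^2$ in the closure of its range, and combined with \eqref{eq:split}, this
shows that the calculus of $D_p$ is bounded for every
$\theta>\frac14\pi|1-\frac2p|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arh1} C.~Arhancet, \emph{Curvature, Dolbeault--Dirac operators, and an
$\mathrm L^p$-index theorem on compact K\"ahler manifolds}, arXiv:2401.04203.

\bibitem{Arh2} C.~Arhancet, \emph{The $\mathrm L^p$-index of the Hodge--Dirac
operator on compact Riemannian manifolds}, arXiv:2512.22517.

\bibitem{Bakry} D.~Bakry, \emph{\'Etude des transformations de Riesz dans les
vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de
Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BBC} R.~Ba\~nuelos, F.~Baudoin, and L.~Chen, \emph{Gundy--Varopoulos
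martingale transforms and their projection operators on manifolds and vector
bundles}, Math. Ann. \textbf{378} (2020), 359--388.

\bibitem{BO} R.~Ba\~nuelos and A.~Os\c ekowski, \emph{Sharp martingale
inequalities and applications to Riesz transforms on manifolds, Lie groups and
Gauss space}, J. Funct. Anal. \textbf{269} (2015), 1652--1713.

\bibitem{CD-Bakry} A.~Carbonaro and O.~Dragi\v cevi\'c, \emph{Bellman function
and linear dimension-free estimates in a theorem of Bakry}, J. Funct. Anal.
\textbf{265} (2013), 1085--1104.

\bibitem{CD-Functional} A.~Carbonaro and O.~Dragi\v cevi\'c, \emph{Functional
calculus for generators of symmetric contraction semigroups}, Duke Math. J.
\textbf{166} (2017), 937--974.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li, and H.-Q.~Li, \emph{The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds},
arXiv:2609.23503.

\bibitem{Chernoff} P.~R.~Chernoff, \emph{Essential self-adjointness of powers of
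generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973),
401--414.

\bibitem{CDMY} M.~Cowling, I.~Doust, A.~McIntosh, and A.~Yagi, \emph{Banach
space operators with a bounded $H^\infty$ functional calculus}, J. Austral.
Math. Soc. Ser. A \textbf{60} (1996), 51--89.

\bibitem{HSU} H.~Hess, R.~Schrader, and D.~A.~Uhlenbrock, \emph{Domination of
semigroups and generalization of Kato's inequality}, Duke Math. J. \textbf{44}
(1977), 893--904.

\bibitem{HNVW2} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis,
\emph{Analysis in Banach spaces, Volume II}, Springer, 2017.

\bibitem{KalWeis} N.~J.~Kalton and L.~Weis, \emph{The $H^\infty$-calculus and
sums of closed operators}, Math. Ann. \textbf{321} (2001), 319--345.

\bibitem{LLL} Bo Li, Ji Li, and Jinxia Li, \emph{A geometry-independent endpoint
estimate for the Littlewood--Paley $g$-function generated by the Poisson
semigroup}, arXiv:2610.21847.

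\bibitem{MS} G.~Mauceri and M.~Spinelli, \emph{Riesz transforms and spectral
multipliers of the Hodge--Laguerre operator}, arXiv:1407.2838.

\bibitem{NT} F.~Nazarov and S.~Treil, \emph{The hunt for a Bellman function:
applications to estimates for singular integral operators and to other classical
problems of harmonic analysis}, St. Petersburg Math. J. \textbf{8} (1997),
721--824.

\bibitem{NV} J.~van Neerven and R.~Versendaal, \emph{$L^p$-analysis of the
Hodge--Dirac operator associated with Witten Laplacians on complete Riemannian
manifolds}, J. Geom. Anal. \textbf{28} (2018), 3109--3138; arXiv:1702.05886.

\bibitem{Ouhabaz} E.~M.~Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz
transforms of elliptic operators and magnetic Schr\"odinger operators},
arXiv:2610.19469.

\bibitem{OSS} Y.~Ouyang, D.~Spector, and C.~B.~Stockdale, \emph{A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$},
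arXiv:2608.18068.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in harmonic analysis related to the
Littlewood--Paley theory}, Ann. of Math. Stud. 63, Princeton University Press,
1970.

\bibitem{Witten} E.~Witten, \emph{Supersymmetry and Morse theory},
J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem{Yoshida} N.~Yoshida, \emph{Sobolev spaces on a Riemannian manifold and
their equivalence}, J. Math. Kyoto Univ. \textbf{32} (1992), 621--654.

\end{thebibliography}

\end{document}
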